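\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{prob}[defin]{Problem}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{corol}[defin]{Corollary}
\newtheorem{thm}[defin]{Theorem}

\newcommand{\Sel}[1]{\mathsf S_1^{#1}(\mathcal O,\mathcal O)}
\newcommand{\Gam}[1]{\mathsf G_1^{#1}(\mathcal O,\mathcal O)}
\newcommand{\CP}{\v Cech-Posp\'i\v sil}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rest}{\!\upharpoonright\!}

\title{Destructibility and long selections in compact and Lindel\"of spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that there is a destructible compact Hausdorff space
satisfying $\Sel{\omega_1}$; Dias and Tall had obtained this from the
Continuum Hypothesis. More generally, a compact space satisfies
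$\Sel{\omega_1}$ exactly when it has no $\omega_1$-dyadic system, and it is
indestructible exactly when it has no $\omega_1$-\CP{} tree. The corresponding
statements are false for Lindel\"of $T_1$ spaces and independent of ZFC for
Lindel\"of $T_3$ spaces. This settles the three problems raised by Dias and
Tall.
\end{abstract}

\maketitle

\section{Introduction}

In his work on the cardinality of Lindel\"of spaces with points $G_\delta$,
F. D. Tall isolated the following notion.

\begin{defin}[Tall \cite{tall95}]
A Lindel\"of space is \emph{destructible} if, in some extension by a countably
closed forcing, the topology generated by its open sets is not Lindel\"of.
Otherwise it is \emph{indestructible}.
\end{defin}

This notion is closely tied to long versions of the Rothberger property and of
the Rothberger game.

\begin{defin}
Let $\alpha$ be an ordinal. A space $X$ satisfies $\Sel{\alpha}$ if, given open
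covers $\mathcal U_\xi$ of $X$ for $\xi\in\alpha$, one can select
$U_\xi\in\mathcal U_\xi$ so that $\{U_\xi:\xi\in\alpha\}$ covers $X$. In the
game $\Gam{\alpha}$ on $X$, player One presents the covers one at a time, and
player Two must select $U_\xi$ before seeing the later covers. Two wins if the
selected sets cover $X$, and One wins if they do not.
\end{defin}

\begin{thm}[Scheepers-Tall \cite{schtall}]\label{st}
The destructible Lindel\"of spaces are precisely the Lindel\"of spaces on which
One has a winning strategy in $\Gam{\omega_1}$.
\end{thm}

If $\Sel{\alpha}$ fails, then One has a winning strategy in $\Gam{\alpha}$.
J. Pawlikowski \cite{pawl} proved the converse for $\alpha=\omega$, and
B. Tsaban noted that it then holds for every infinite countable $\alpha$ (see
\cite[Corollary 1.7]{DT}). M. Scheepers and Tall \cite{schtall} asked about
$\alpha=\omega_1$. R. R. Dias and Tall gave a consistent answer.

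\begin{thm}[Dias-Tall \cite{DT}]\label{dt}
The set ${}^{\omega_1}2$ with the lexicographic order topology is compact and
destructible. If $\mathrm{CH}$ holds, it satisfies $\Sel{\omega_1}$.
\end{thm}

They left three questions. Dyadic systems and \CP{} trees are recalled in
Section \ref{prelim}.

\begin{prob}[Dias-Tall {\cite[Problems 3.15, 4.11 and 4.12]{DT}}]\label{problems}
\mbox{}
\begin{itemize}
\item[$(a)$] Can an example as in Theorem \ref{dt} be found without extra
axioms?
\item[$(b)$] Must a compact space that fails $\Sel{\omega_1}$ have an
$\omega_1$-dyadic system?
\item[$(c)$] Must a destructible space have an $\omega_1$-\CP{} tree?
\end{itemize}
\end{prob}

We answer $(a)$ in Section \ref{compact}, for all uncountable lengths at once.

\begin{thm}\label{main}
For every ordinal $\alpha\ge\omega_1$ there is a compact linearly ordered space
that satisfies $\Sel{\omega_1}$ and on which One has a winning strategy in
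$\Gam{\alpha}$. For $\alpha=\omega_1$, the space of Theorem \ref{dt} has these
properties in $\mathrm{ZFC}$.
\end{thm}

Since $\Sel{\omega_1}$ implies $\Sel{\alpha}$ for $\alpha\ge\omega_1$, the
infinite lengths at which Pawlikowski's equivalence holds are exactly the
countable ones.

Theorem \ref{main} rests on the first of the next two results. They answer
$(b)$, and also $(c)$ for compact spaces. No separation axiom is assumed unless
it is stated.

\begin{thm}\label{selection}
Let $X$ be compact and let $\kappa$ be an uncountable cardinal. Assume that $X$
is $T_2$ or that $\mathrm{cf}(\kappa)>\omega$. Then $X$ satisfies
$\Sel{\kappa}$ if and only if it has no $\kappa$-dyadic system. In particular,
a compact $T_2$ space satisfies $\Sel{\kappa}$ if and only if it cannot be
mapped continuously onto $[0,1]^\kappa$.
\end{thm}

\begin{thm}\label{game}
Let $X$ be compact and let $\kappa$ be an infinite regular cardinal. One has a
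winning strategy in $\Gam{\kappa}$ on $X$ if and only if $X$ has a
$\kappa$-\CP{} tree. In particular, $X$ is destructible if and only if it has
an $\omega_1$-\CP{} tree.
\end{thm}

Problem \ref{problems}$(c)$ is not restricted to compact spaces. For a
Lindel\"of space $X$, consider therefore the following two statements, whose
converses are always true.
\begin{itemize}
\item[(D)] If $X$ fails $\Sel{\omega_1}$, then a closed subspace of $X$ maps
continuously onto the Cantor cube $2^{\omega_1}$.
\item[(T)] If $X$ is destructible, then $X$ has an $\omega_1$-\CP{} tree.
\end{itemize}
In Sections \ref{classes} and \ref{regular}, respectively, we prove:

\begin{thm}\label{zfc}
Both $(\mathrm D)$ and $(\mathrm T)$ hold for Hausdorff Lindel\"of
$\Sigma$-spaces, and hence for $\sigma$-compact $T_2$ spaces. Both fail for
some $\sigma$-compact $T_1$ space.
\end{thm}

\begin{thm}\label{independence}
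Each of the assertions ``$(\mathrm D)$ holds for all Lindel\"of $T_3$ spaces''
and ``$(\mathrm T)$ holds for all Lindel\"of $T_3$ spaces'' is independent of
$\mathrm{ZFC}$. More precisely:
\begin{itemize}
\item[$(a)$] if $\lambda=\lambda^{\aleph_1}$ is an infinite cardinal and
$\lambda$ Cohen reals are added, then both statements fail for a
zero-dimensional Menger space with points $G_\delta$;
\item[$(b)$] if $\aleph_2$ Cohen subsets of $\omega_1$ are added to a model of
$\mathrm{CH}$, then both statements hold for all Lindel\"of $T_3$ spaces.
\end{itemize}
\end{thm}

The closest earlier results we know are these. Dias and Tall proved the easy
implications in Theorems \ref{selection} and \ref{game} for $\kappa=\omega_1$.
They also treated dyadic spaces and certain lines obtained from trees
\cite[Corollary 4.4 and Lemma 5.8]{DT}. That the space of Theorem \ref{dt} has
no $\omega_1$-dyadic system was observed in \cite{DT} and in \cite{DTZ},
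although both papers use $\mathrm{CH}$ to obtain $\Sel{\omega_1}$. A
destructible zero-dimensional space with points $G_\delta$ was constructed from
$\diamondsuit^*$ by A. Dow \cite{dow}; the point of Theorem
\ref{independence}$(a)$ is the absence of a \CP{} tree.

\section{Preliminaries}\label{prelim}

We follow \cite{eng} for topology and \cite{kunen} for forcing. Spaces are
non-empty, and the ground model is called $\mathbf M$. We write $Fn(A,B)$ for
the set of finite partial functions from $A$ to $B$, and $\pi\chi(x,Y)$ for the
$\pi$-character of $x$ in $Y$. A space is \emph{Menger} if, given open covers
$\mathcal U_n$ for $n\in\omega$, there are finite
$\mathcal V_n\subseteq\mathcal U_n$ whose union is a cover. Menger spaces are
Lindel\"of.

Let $\kappa$ be an infinite cardinal. A \emph{$\kappa$-\CP{} tree} in $X$
consists of non-empty closed sets $F_s$, for $s\in{}^{\le\kappa}2$, that
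decrease as $s$ is extended and satisfy
$F_{s^\smallfrown(0)}\cap F_{s^\smallfrown(1)}=\emptyset$, with
$F_s=\bigcap_{\xi\in\dom(s)}F_{s\upharpoonright\xi}$ whenever $\dom(s)$ is a
non-zero limit ordinal. For $\kappa=\omega_1$, every $F_s$ with $s$ countable
is uncountable, since it includes $2^{\aleph_1}$ disjoint non-empty sets.

A \emph{$\kappa$-dyadic system} in $X$ consists of pairs $F_\alpha^0,F_\alpha^1$
of disjoint closed sets, for $\alpha\in\kappa$, such that
$\bigcap_{\alpha\in\dom(p)}F_\alpha^{p(\alpha)}\ne\emptyset$ for all
$p\in Fn(\kappa,2)$. We call the system \emph{full} if this also holds for all
$p\in{}^\kappa2$. In a compact space every dyadic system is full.

Finally, an \emph{obstruction} in $X$ is an indexed family
$(\mathcal F_\alpha)_{\alpha\in I}$ of non-empty families of closed sets such
that $\bigcap\mathcal F_\alpha=\emptyset$ for each $\alpha$, while
$\bigcap_{\alpha\in I}F_\alpha\neq\emptyset$ for every choice of
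$F_\alpha\in\mathcal F_\alpha$. An obstruction remains one when $I$ is replaced
by a subset.

\begin{lemma}\label{basic}
Let $X$ be a space and let $\kappa$ be an infinite cardinal.
\begin{itemize}
\item[$(a)$] $X$ fails $\Sel{\kappa}$ if and only if it has an obstruction
indexed by $\kappa$. If $X$ is compact, the families in it can be taken finite.
\item[$(b)$] A full $\kappa$-dyadic system is an obstruction, and it gives rise
to a $\kappa$-\CP{} tree.
\item[$(c)$] If $X$ has a $\kappa$-\CP{} tree, then One has a winning strategy
in $\Gam{\kappa}$.
\item[$(d)$] $X$ has a full $\kappa$-dyadic system if and only if a closed
subspace of $X$ maps continuously onto $2^\kappa$. For normal $X$, this happens
if and only if $X$ maps continuously onto $[0,1]^\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
For $(a)$, pass to finite subcovers if $X$ is compact, and take complements.
For $(b)$, put $F_s=\bigcap_{\alpha\in\dom(s)}F_\alpha^{s(\alpha)}$.

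Part $(c)$ is proved as in \cite[Proposition 3.2]{DT}. At the node $s$, One
plays $\{X\setminus F_{s^\smallfrown(0)},X\setminus F_{s^\smallfrown(1)}\}$,
and Two's answer determines the next node. The resulting $t\in{}^\kappa2$ has
$F_t$ uncovered.

For $(d)$, a full system defines a continuous map of
$\bigcap_\alpha(F_\alpha^0\cup F_\alpha^1)$ onto $2^\kappa$. If $X$ is normal,
compose this map with a continuous surjection $2^\kappa\to[0,1]^\kappa$ and
extend each coordinate to $X$. For the converses, pull back the sets on which
the $\alpha$-th coordinate is $0$ or $1$.
\end{proof}

By $(b)$, $(d)$ and Theorem \ref{st}, a Lindel\"of space that fails
$\Sel{\omega_1}$ and has no $\omega_1$-\CP{} tree refutes both (D) and (T).

We shall need part of a theorem of B. \v Sapirovski\u\i; see also
\cite[3.18]{juhasz}.

\begin{thm}[\v Sapirovski\u\i\ \cite{sap}]\label{sap}
Let $X$ be compact $T_2$ and let $\kappa$ be uncountable. If $X$ has a
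non-empty closed subspace $Y$ with $\pi\chi(y,Y)\ge\kappa$ for all $y\in Y$,
then $X$ has a $\kappa$-dyadic system.
\end{thm}

\section{The selection principle and the game in compact spaces}\label{compact}

The first lemma turns finite covers into two-element covers. We prove it for
Lindel\"of spaces because it will be used again in Section \ref{regular}. For
a related result on splitting independent families in Boolean algebras, see
I. Gorelic \cite{gorelic}.

\begin{lemma}\label{finite}
Let $X$ be Lindel\"of and let $\mathrm{cf}(\kappa)>\omega$. If $X$ has an
obstruction $(\mathcal F_\alpha)_{\alpha\in I}$ with $|I|=\kappa$ and every
$\mathcal F_\alpha$ finite, then $X$ has a full $\kappa$-dyadic system.
\end{lemma}

\begin{proof}
Shrinking $I$, we may assume that
$\mathcal F_\alpha=\{F_\alpha^0,\dots,F_\alpha^{n-1}\}$ for a fixed $n$, with
repetitions allowed. Necessarily $n\ge2$. We argue by induction on $n$, the
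case $n=2$ being the desired conclusion.

Let $n>2$, and put
$$
\mathcal G_\alpha=\{F_\alpha^0\cap F_\alpha^1,F_\alpha^2,\dots,F_\alpha^{n-1}\}.
$$
Each $\mathcal G_\alpha$ has empty intersection. If
$(\mathcal G_\alpha)_{\alpha\in J}$ is an obstruction for some $J\subseteq I$
of size $\kappa$, the induction hypothesis applies.

Suppose that there is no such $J$. Since $X$ is Lindel\"of, every
$J\subseteq I$ of size $\kappa$ then has a countable subset $a$ on which some
choice of members of the $\mathcal G_\alpha$ has empty intersection. By
recursion we obtain pairwise disjoint sets $a_\xi$ of this kind, for
$\xi\in\kappa$. Thus each $a_\xi$ splits into sets $b_\xi$ and $c_\xi$, and
there are indices $j(\alpha)<n$ for $\alpha\in c_\xi$, such that
$$
\bigcap_{\alpha\in b_\xi}(F_\alpha^0\cap F_\alpha^1)\cap
\bigcap_{\alpha\in c_\xi}F_\alpha^{j(\alpha)}=\emptyset.
$$
For $i\in2$ define
$$
A_\xi^i=\bigcap_{\alpha\in b_\xi}F_\alpha^i\cap
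\bigcap_{\alpha\in c_\xi}F_\alpha^{j(\alpha)}.
$$
The closed sets $A_\xi^0$ and $A_\xi^1$ are disjoint. For $f\in{}^\kappa2$, the
intersection $\bigcap_\xi A_\xi^{f(\xi)}$ involves at most one member of each
$\mathcal F_\alpha$, so it is non-empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{selection}]
By Lemma \ref{basic}, it is enough to derive a $\kappa$-dyadic system from an
obstruction $(\mathcal F_\alpha)_{\alpha\in\kappa}$ made of finite families. If
$\mathrm{cf}(\kappa)>\omega$, this is Lemma \ref{finite}.

Now let $X$ be $T_2$ and let $\kappa$ be any uncountable cardinal. Let
$\mathcal P$ consist of the sets $\bigcap_{\alpha\in e}F_\alpha$, where
$e\subseteq\kappa$ is finite and $F_\alpha\in\mathcal F_\alpha$. By compactness
and Zorn's Lemma, there is a minimal closed set $Y$ that meets every member of
$\mathcal P$. By minimality, for each non-empty relatively open $W\subseteq Y$
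there is $P_W\in\mathcal P$ with $Y\cap P_W\subseteq W$. Let $e_W$ be a finite
set of indices defining $P_W$.

Suppose that some $y\in Y$ has a $\pi$-base $\mathcal W$ in $Y$ of size less
than $\kappa$. Take $\alpha\in\kappa\setminus\bigcup_{W\in\mathcal W}e_W$ and
$F\in\mathcal F_\alpha$ with $y\notin F$. Some $W\in\mathcal W$ misses $F$, so
$Y$ misses $P_W\cap F$. This is impossible, since $P_W\cap F\in\mathcal P$.
Hence Theorem \ref{sap} applies to $Y$.
\end{proof}

\begin{corol}\label{lots}
Every compact linearly ordered space satisfies $\Sel{\omega_1}$.
\end{corol}

\begin{proof}
By Theorem \ref{selection}, we need only check the known fact that such a space
has no $\omega_1$-dyadic system. Suppose that
$\langle F_\alpha^i:\alpha\in\omega_1,i\in2\rangle$ is one, and let
$Y=\bigcap_\alpha(F_\alpha^0\cup F_\alpha^1)$. Each $Y\cap F_\alpha^0$ is
compact and relatively open, so it is a finite union of convex subsets of $Y$.
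There is $k\in\omega$ such that $k$ convex sets suffice for infinitely many
$\alpha$.

Take $m$ of these indices. Choose $2^m$ points of $Y$ realizing all patterns of
membership in the corresponding sets $F_\alpha^0$, and list them in increasing
order. Any two consecutive points are distinguished by one of the $m$ sets, and
each set distinguishes at most $2k$ consecutive pairs. So $2^m-1\le2km$, which
is false for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\kappa\ge\alpha$ be a cardinal, with $\kappa=\omega_1$ if
$\alpha=\omega_1$. The lexicographic order on ${}^\kappa2$ is complete and has
endpoints, so its order topology is compact. This space satisfies
$\Sel{\omega_1}$ by Corollary \ref{lots}. The closed intervals
$F_s=\{x\in{}^\kappa2:s\subseteq x\}$ form a $\kappa$-\CP{} tree. Thus One has
a winning strategy in $\Gam{\kappa}$, and its restriction is winning in
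$\Gam{\alpha}$.
\end{proof}

We turn to the game. The idea is to keep track of a closed set as well as a
position, and to let that set absorb all but two members of a minimal family
with empty intersection.

\begin{proof}[Proof of Theorem \ref{game}]
One implication is Lemma \ref{basic}$(c)$. For the other, fix a winning
strategy for One. By a \emph{position} we mean a sequence $p$ of fewer than
$\kappa$ legal moves of Two against this strategy. Let $R(p)$ be the closed set
of points not covered by these moves. Every position extends to a complete
play, so $R(p)\neq\emptyset$.

Call a pair $(p,Z)$ \emph{good} if $p$ is a position, $Z$ is closed, and
$Z\cap R(q)\ne\emptyset$ for every position $q\supseteq p$. The pair
$(\emptyset,X)$ is good.

\emph{Claim.} If $(p,Z)$ is good, there are good pairs $(q_0,Z_0)$ and
$(q_1,Z_1)$ such that $q_i\supseteq p$, $Z_i\subseteq Z$ and
$Z_0\cap Z_1=\emptyset$.

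One's move at $p$ has a finite subcover. So there is a least $n$ for which some
positions $q_0,\dots,q_{n-1}\supseteq p$ satisfy
$$
Z\cap R(q_0)\cap\dots\cap R(q_{n-1})=\emptyset.
$$
Since $(p,Z)$ is good, $n\ge2$. Put $Z'=Z\cap\bigcap_{2\le j<n}R(q_j)$ and
$Z_i=Z'\cap R(q_i)$ for $i\in2$. These two sets are disjoint. If
$q\supseteq q_i$, then $Z_i\cap R(q)=Z'\cap R(q)$, which is non-empty by the
minimality of $n$. This proves the claim.

Define good pairs $(p_s,Z_s)$ for $s\in{}^{<\kappa}2$ by starting with
$(\emptyset,X)$ and using the claim at successor steps. If $s$ has limit
length, put $p_s=\bigcup_\xi p_{s\upharpoonright\xi}$ and
$Z_s=\bigcap_\xi Z_{s\upharpoonright\xi}$, where $\xi$ ranges over $\dom(s)$.
Then $p_s$ is a position because $\kappa$ is regular. For $q\supseteq p_s$, the
sets $Z_{s\upharpoonright\xi}\cap R(q)$ form a decreasing chain of non-empty
closed sets, so $Z_s\cap R(q)\ne\emptyset$ by compactness. Hence $(p_s,Z_s)$ is
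good.

For $s\in{}^\kappa2$, the set
$Z_s=\bigcap_{\xi\in\kappa}Z_{s\upharpoonright\xi}$ is non-empty, again by
compactness. The sets $Z_s$ form the required tree. The last assertion follows
from Theorem \ref{st}.
\end{proof}

\section{Some classes of Lindel\"of spaces}\label{classes}

Recall that $X$ is a \emph{Lindel\"of $\Sigma$-space} if there are a cover
$\mathcal K$ of $X$ by compact sets and a countable family $\mathcal N$ with
the following property: whenever $K\in\mathcal K$ and $U\supseteq K$ is open,
some $N\in\mathcal N$ satisfies $K\subseteq N\subseteq U$.

\begin{prop}\label{sigma}
Every Hausdorff Lindel\"of $\Sigma$-space satisfies $(\mathrm D)$ and
$(\mathrm T)$.
\end{prop}

\begin{proof}
Let $\mathcal K$ and $\mathcal N$ be as above. The members of $\mathcal K$ are
closed in $X$. By Theorems \ref{selection} and \ref{game}, it suffices to show
that indestructibility and $\Sel{\omega_1}$ each pass from the members of
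$\mathcal K$ to $X$.

Suppose that every $K\in\mathcal K$ is indestructible. In a countably closed
extension, let $\mathcal U$ be a cover of $X$ by ground-model open sets. Each
$K$ is covered by a countable subfamily of $\mathcal U$. This subfamily lies in
the ground model, so finitely many of its members cover $K$, and their union
includes some $N\in\mathcal N$ with $K\subseteq N$. Thus $X$ is the union of
countably many sets, each finitely covered by $\mathcal U$.

Suppose next that every $K\in\mathcal K$ satisfies $\Sel{\omega_1}$, and let
$(\mathcal U_\alpha)_{\alpha\in\omega_1}$ be open covers of $X$. Let
$\mathcal N'$ consist of those $N\in\mathcal N$ such that, for every
$\beta\in\omega_1$, there are a finite $e\subseteq\omega_1\setminus\beta$ and
sets $U_\alpha\in\mathcal U_\alpha$, $\alpha\in e$, covering $N$. As
$\mathcal N$ is countable, a single $\beta_0$ witnesses the failure of this
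condition for all $N\in\mathcal N\setminus\mathcal N'$.

Each $K\in\mathcal K$ is covered by a selection from
$(\mathcal U_\alpha)_{\alpha\ge\beta_0}$, and hence by a finite part of that
selection. This finite part covers some $N\in\mathcal N$ with $K\subseteq N$,
so $N\in\mathcal N'$. Therefore $\mathcal N'$ covers $X$. Now cover its
countably many members one after another, using pairwise disjoint finite sets
of indices.
\end{proof}

Both of our counterexamples use the following objects. For $k\in\omega$, let
$\Phi_k$ be the set of functions $\varphi:\omega_1\to[\omega]^{\le k}$, and let
$\Phi=\bigcup_k\Phi_k$. Unions and inclusions between members of $\Phi$ are
understood coordinatewise. Note that $\Phi$ is closed under finite unions.

A partial function $p$ from $\omega_1$ to $\omega$ \emph{avoids} $\varphi$ if
$p(\alpha)\notin\varphi(\alpha)$ for all $\alpha\in\dom(p)$. For
$p\in Fn(\omega_1,\omega)$, put
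$$
N(p)=\{\varphi\in\Phi:p\text{ avoids }\varphi\}.
$$
Identifying subsets of $\omega$ with points of $2^\omega$ makes $\Phi_k$ a
closed subspace of $(2^\omega)^{\omega_1}$. In this compact topology, every
$\Phi_k\cap N(p)$ is clopen.

\begin{prop}\label{T1}
There is a $\sigma$-compact $T_1$ space that fails $\Sel{\omega_1}$ and in
which any two uncountable closed sets meet. In particular, it has no
$\omega_1$-\CP{} tree.
\end{prop}

\begin{proof}
Let $\tau_0$ be the topology on $\Phi$ generated by the sets $N(p)$. Let $\tau$
be the $T_1$ topology with basic open sets $U\setminus e$, where $U\in\tau_0$
and $e$ is finite. By the preceding paragraph, $\Phi_k$ is $\tau_0$-compact. It
is also $\tau$-compact: given a cover by sets $U_i\setminus e_i$, finitely many
of the $U_i$ cover $\Phi_k$, and the corresponding sets $U_i\setminus e_i$
leave only finitely many points uncovered.

For $\alpha\in\omega_1$, the sets $N(\{\langle\alpha,n\rangle\})$, $n\in\omega$,
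form an open cover of $\Phi$. If the $f(\alpha)$-th set is selected from the
$\alpha$-th cover, then the point $\alpha\mapsto\{f(\alpha)\}$ is not covered.
So $\Sel{\omega_1}$ fails.

Let $C$ be uncountable and $\tau$-closed. Some $C\cap\Phi_k$ is infinite, so
there is $\varphi_C\in\Phi_k$ all of whose $\tau_0$-neighbourhoods contain
infinitely many points of $C$. If $\psi\in\Phi$ and $\psi\supseteq\varphi_C$,
then every $\tau_0$-open set containing $\psi$ contains $\varphi_C$. Thus every
$\tau$-neighbourhood of $\psi$ meets $C$, and $\psi\in C$. Consequently, two
uncountable closed sets $C$ and $C'$ both contain
$\varphi_C\cup\varphi_{C'}$.
\end{proof}

Propositions \ref{sigma} and \ref{T1} prove Theorem \ref{zfc}.

\section{Regular spaces and Cohen forcing}\label{regular}

We first prove Theorem \ref{independence}$(a)$. Each $\varphi\in\Phi$ will be
replaced by points of $\omega^{\omega_1}$ that avoid $\varphi$ and are
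otherwise generic. The covering properties then follow much as they do for a
Luzin set.

Let $\lambda^{\aleph_1}=\lambda$ in $\mathbf M$, and let $G$ be generic for
$Fn(\lambda\times\omega_1,\omega)$. This forcing adds $\lambda$ Cohen reals,
and in $\mathbf M[G]$ we have $\mathfrak c=2^{\aleph_1}=\lambda>\aleph_1$. For
$\xi\in\lambda$, let $c_\xi:\omega_1\to\omega$ be the $\xi$-th generic
function. Let $\mathbf M_\xi$ be the extension of $\mathbf M$ by the
restriction of $G$ to $(\lambda\setminus\{\xi\})\times\omega_1$. Then $c_\xi$
is $Fn(\omega_1,\omega)$-generic over $\mathbf M_\xi$. By the countable chain
condition, each subset in $\mathbf M[G]$ of a ground-model set of infinite size
$\mu$ lies in $\mathbf M_\xi$ for all but at most $\mu$ indices $\xi$.

Work in $\mathbf M[G]$, and put
$$
\Lambda=\{(\varphi,p)\in\Phi\times Fn(\omega_1,\omega):p\text{ avoids }\varphi\}.
$$
We have $|\Lambda|=\lambda$, and each $\varphi$ lies in $\mathbf M_\xi$ for all
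but at most $\aleph_1$ indices $\xi$. By a recursion of length $\lambda$, we
can therefore choose pairwise distinct $\xi(\varphi,p)\in\lambda$, for
$(\varphi,p)\in\Lambda$, such that $\varphi\in\mathbf M_{\xi(\varphi,p)}$.

Define $x_{\varphi,p}\in\omega^{\omega_1}$ as follows. It agrees with $p$ on
$\dom(p)$. At any other $\alpha$, its value is the
$c_{\xi(\varphi,p)}(\alpha)$-th element of $\omega\setminus\varphi(\alpha)$.
Thus $x_{\varphi,p}$ extends $p$ and avoids $\varphi$. Let
$$
X=\{x_{\varphi,p}:(\varphi,p)\in\Lambda\},
$$
with the subspace topology from the product $\omega^{\omega_1}$. Its basic
clopen sets are $[q]=\{x\in X:q\subseteq x\}$, for $q\in Fn(\omega_1,\omega)$.

Call $Q\subseteq Fn(\omega_1,\omega)$ \emph{rich} if, for every
$(\varphi,p)\in\Lambda$, some $q\in Q$ extends $p$ and avoids $\varphi$.

\begin{lemma}\label{rich}
If $Q_n$ is rich for each $n\in\omega$, then there are finite
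$Q_n'\subseteq Q_n$ such that the sets $[q]$, $q\in\bigcup_nQ_n'$, cover all
but countably many points of $X$.
\end{lemma}

\begin{proof}
Fix $n,k\in\omega$ and $p\in Fn(\omega_1,\omega)$. The sets $N(q)$ with
$p\subseteq q\in Q_n$ cover $\Phi_k\cap N(p)$. By compactness, a finite set
$Q(n,k,p)$ of such $q$ suffices.

Choose an infinite $\delta\in\omega_1$ such that
$Q(n,k,p)\subseteq Fn(\delta,\omega)$ for all $n,k\in\omega$ and
$p\in Fn(\delta,\omega)$. Enumerate $\omega\times Fn(\delta,\omega)$ as
$\{(k_n,p_n):n\in\omega\}$, and put $Q_n'=Q(n,k_n,p_n)$ and $D=\bigcup_nQ_n'$.
Then $D\subseteq Fn(\delta,\omega)$, and
$$
(*)\quad\text{if }(\varphi,p)\in\Lambda\text{ and }\dom(p)\subseteq\delta,
\text{ then some }q\in D\text{ extends }p\text{ and avoids }\varphi.
$$

For all but countably many $(\varphi,p)\in\Lambda$ we have
$D\in\mathbf M_{\xi(\varphi,p)}$. Fix such a pair, and write
$\xi=\xi(\varphi,p)$. We show that $x_{\varphi,p}$ extends a member of $D$.

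For $r\in Fn(\omega_1,\omega)$, let $r^*$ be the extension of $p$ that assigns
to each $\alpha\in\dom(r)\setminus\dom(p)$ the $r(\alpha)$-th element of
$\omega\setminus\varphi(\alpha)$. Then $r^*$ avoids $\varphi$, and
$r\subseteq c_\xi$ implies $r^*\subseteq x_{\varphi,p}$. The set
$$
D^*=\{r\in Fn(\omega_1,\omega):r^*\text{ extends a member of }D\}
$$
belongs to $\mathbf M_\xi$, since $\varphi$ and $D$ do.

This set is dense. Indeed, given $r$, use $(*)$ to find $q\in D$ that extends
$r^*\rest\delta$ and avoids $\varphi$. Extend $r$ by assigning to each
$\alpha\in\dom(q)\setminus\dom(r^*)$ the position of $q(\alpha)$ in
$\omega\setminus\varphi(\alpha)$. The result is in $D^*$. By genericity,
$c_\xi$ extends a member of $D^*$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{independence}$(a)$]
Let $\mathcal U_n$, $n\in\omega$, be open covers of $X$. The set $Q_n$ of all
$q$ such that $[q]$ is included in a member of $\mathcal U_n$ is rich: given
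$(\varphi,p)\in\Lambda$, take a large enough finite part of $x_{\varphi,p}$. By
Lemma \ref{rich}, finite subfamilies of the $\mathcal U_n$ cover all but
countably many points. One more member of each $\mathcal U_n$ takes care of the
remaining points. So $X$ is Menger.

For $x\in X$, the set $\{q:q\rest\omega\not\subseteq x\}$ is rich. Hence the
$G_\delta$ set $\{y\in X:y\rest\omega=x\rest\omega\}$ is countable, and $x$ is
a $G_\delta$ point.

The covers $\{[\{\langle\alpha,n\rangle\}]:n\in\omega\}$, for
$\alpha\in\omega_1$, show that $\Sel{\omega_1}$ fails. Indeed, the selection
given by $f\in{}^{\omega_1}\omega$ misses $x_{\varphi,\emptyset}$, where
$\varphi(\alpha)=\{f(\alpha)\}$.

It remains to exclude an $\omega_1$-\CP{} tree. Let $C\subseteq X$ be closed
and uncountable. By Lemma \ref{rich}, the set $\{q:[q]\cap C=\emptyset\}$ is
not rich. Let $(\varphi_C,p_C)\in\Lambda$ witness this. Since $C$ is closed, it
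contains every point of $X$ that extends $p_C$ and avoids $\varphi_C$.

If two uncountable closed sets $C$ and $C'$ have $p_C=p_{C'}=p$, then both
contain $x_{\varphi_C\cup\varphi_{C'},\,p}$. So a disjoint family of
uncountable closed sets has size at most $|Fn(\omega_1,\omega)|=\aleph_1$. But
level $\omega$ of an $\omega_1$-\CP{} tree would be such a family of size
$\mathfrak c>\aleph_1$.
\end{proof}

We now turn to Theorem \ref{independence}$(b)$. Let $\mathbf M$ satisfy
$\mathrm{CH}$, and let $G$ be generic for the countable partial functions from
$\omega_2\times\omega_1$ to $\omega$. This forcing is countably closed and has
the $\aleph_2$-chain condition. Fix a Lindel\"of $T_3$ space $X$ in
$\mathbf M[G]$.

We shall map $X$ into a space of weight $\aleph_1$, as in the work of
P. Burton \cite{burton} on the $\aleph_1$-Borel Conjecture of Tall and T. Usuba
\cite{usuba}. Let $E$ be the Hilbert cube $[0,1]^\omega$ with the zero sequence
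removed. This set is the same in $\mathbf M$ and in $\mathbf M[G]$. Every open
cover $\mathcal U$ of $X$ has a countable refinement by cozero sets. So there
is a continuous $u:X\to E$ such that, for each $n$, the set $\{x:u(x)(n)>0\}$
is included in some member of $\mathcal U$. We say that $u$ \emph{codes}
$\mathcal U$, and we fix one such member for each $n$, calling it the $n$-th
set of $\mathcal U$.

Both of the proofs below use the following setting. We are given continuous
maps $g_\alpha:X\to E$, for $\alpha\in\omega_1$, and we write
$g(x)=(g_\alpha(x))_{\alpha\in\omega_1}$. The tree
$$
T=\{g(x)\rest\gamma:x\in X,\ \gamma\in\omega_1\}
$$
is a subset of the ground-model set ${}^{<\omega_1}E$, which has size
$\aleph_1$. By the chain condition, there is $\beta\in\omega_2$ such that $T$
belongs to the extension $\mathbf W$ of $\mathbf M$ by the restriction of $G$
to $\beta\times\omega_1$. We have $\mathbf M[G]=\mathbf W[H]$, where $H$ is
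generic for the poset $\mathbb Q$ of countable partial functions from
$(\omega_2\setminus\beta)\times\omega_1$ to $\omega$. This poset is countably
closed in $\mathbf W$. Let $c(\alpha)=(\bigcup H)(\beta,\alpha)$. The initial
segments of $c$ are ${}^{<\omega_1}\omega$-generic over $\mathbf W$.

Given a point of $X$, let $\dot y\in\mathbf W$ be a $\mathbb Q$-name for its
image under $g$. Let $q_0\in H$ force that $\dot y$ is a function from
$\omega_1$ to $E$ whose proper initial segments lie in $T$. Then:
\begin{itemize}
\item[$(\dagger)$] for every $q\le q_0$ and $\gamma\in\omega_1$, there are
$r\le q$ and $x\in X$ such that $r$ forces $\dot y\rest\gamma$ to equal the
element $g(x)\rest\gamma$ of $T$.
\end{itemize}
Note that $q$ need not belong to $H$ here.

The next proof ends with the splitting argument of J. Silver \cite{silver}.

\begin{prop}\label{treeprop}
In $\mathbf M[G]$, the space $X$ satisfies $(\mathrm T)$.
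\end{prop}

\begin{proof}
Suppose that $X$ is destructible, and fix a winning strategy for One in
$\Gam{\omega_1}$. By recursion on $s\in{}^{<\omega_1}\omega$, choose $u_s$
coding the cover that One plays after Two has chosen, in each inning
$\xi\in\dom(s)$, the $s(\xi)$-th set of the cover coded by
$u_{s\upharpoonright\xi}$. In $\mathbf M$, enumerate ${}^{<\omega_1}\omega$ as
$\{s_\alpha:\alpha\in\omega_1\}$. Put $g_\alpha=u_{s_\alpha}$, and let $T$,
$\mathbf W$ and $c$ be as above.

One wins the play determined by $c$. So there is $x\in X$ with
$u_{c\upharpoonright\xi}(x)(c(\xi))=0$ for all $\xi\in\omega_1$. Let $y=g(x)$.
The set
$$
\{s_\alpha{}^\smallfrown(n):\alpha\in\omega_1,\ y(\alpha)(n)>0\}
$$
is dense in ${}^{<\omega_1}\omega$, because no $y(\alpha)$ is the zero
sequence. It contains no initial segment of $c$. Therefore $y\notin\mathbf W$.
Take $\dot y$ and $q_0$ as above, with $q_0$ also forcing
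$\dot y\notin\mathbf W$.

Working in $\mathbf W$, choose conditions $q_s\le q_0$ and nodes $t_s\in T$,
for $s\in{}^{<\omega_1}2$, with $q_s\Vdash t_s\subseteq\dot y$. Begin with
$q_\emptyset=q_0$ and $t_\emptyset=\emptyset$. Since $q_s$ forces $\dot y$ to
be new, it has extensions $q_{s^\smallfrown(0)}$ and $q_{s^\smallfrown(1)}$
forcing incomparable extensions $t_{s^\smallfrown(0)}$ and
$t_{s^\smallfrown(1)}$ of $t_s$ to be initial segments of $\dot y$. At a limit
stage, let $q_s$ be a lower bound of the earlier conditions along $s$, and let
$t_s$ be the union of the earlier nodes. Then $t_s\in T$ by $(\dagger)$.

Back in $\mathbf M[G]$, which has the same ${}^{<\omega_1}2$, put
$F_s=\{z\in X:t_s\subseteq g(z)\}$. These sets are closed and non-empty. For
$s\in{}^{\omega_1}2$, the set
$F_s=\bigcap_{\xi\in\omega_1}F_{s\upharpoonright\xi}$ is non-empty because $X$
is Lindel\"of. We have obtained an $\omega_1$-\CP{} tree.
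\end{proof}

For (D) a tree is not enough. We use an Aronszajn tree to reduce the problem to
finite covers.

\begin{prop}\label{dyadicprop}
In $\mathbf M[G]$, the space $X$ satisfies $(\mathrm D)$.
\end{prop}

\begin{proof}
Let $(\mathcal U_\alpha)_{\alpha\in\omega_1}$ witness the failure of
$\Sel{\omega_1}$, and let $g_\alpha$ code $\mathcal U_\alpha$. Let $T$,
$\beta$, $\mathbf W$ and $c$ be as above. The selection given by $c$ is not a
cover, so some $x\in X$ has $g_\alpha(x)(c(\alpha))=0$ for all $\alpha$. Take a
name $\dot y$ for $g(x)$ and a condition $q_0$ as above, with $q_0$ also
forcing that $\dot y(\alpha)(\dot c(\alpha))=0$ for all $\alpha$.

For $k\in\omega$, put
$$
K_k=\{z\in[0,1]^\omega:z(n)\ge2^{-k}\text{ for some }n\le k\}.
$$
These sets are compact and increasing, their union is $E$, and $K_k$ lies in
the interior of $K_{k+1}$. Say that $q\le q_0$ \emph{bounds} $\alpha$ if there
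is $k\in\omega$ such that $q\Vdash\dot y(\alpha)\in K_k$.

\emph{Claim.} Some $q\le q_0$ bounds uncountably many $\alpha$.

Suppose not, and work in $\mathbf W$. Fix a special Aronszajn tree $A$, with
levels $A_\xi$. Since $A$ is a countable union of antichains and $\omega_1$ is
preserved, $A$ has no uncountable chain in $\mathbf W[H]$. By recursion on
$\xi\in\omega_1$, we choose $\alpha_\xi\in\omega_1$ and, for $t\in A_\xi$, a
condition $q_t\le q_0$ and a point $z_t\in E$, so that:
\begin{itemize}
\item[$(i)$] $q_t\le q_s$ whenever $s<t$;
\item[$(ii)$] $q_t\Vdash\dot y(\alpha_\xi)=z_t$;
\item[$(iii)$] the map $t\mapsto z_t$ is one-to-one on $A_\xi$, and its range
is closed and discrete in $E$.
\end{itemize}

At stage $\xi$, for each $t\in A_\xi$ take a lower bound $r_t\le q_0$ of the
countable chain $\{q_s:s<t\}$. Each of the countably many $r_t$ bounds only
countably many ordinals. So we can choose $\alpha_\xi$ bounded by none of them.
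For each $t\in A_\xi$ and each $k$, some extension of $r_t$ then decides
$\dot y(\alpha_\xi)$ to be a point outside $K_k$. List $A_\xi$ without
repetitions as $t_0,t_1,\dots$. Choose successively $q_{t_j}\le r_{t_j}$ and
$z_{t_j}$ satisfying $(ii)$, with $z_{t_j}$ outside a set $K_k$, $k\ge j$, that
contains the earlier points. Each $K_k$ contains only finitely many of these
points, so $(iii)$ holds.

Now work in $\mathbf M[G]$. For $\xi\le\eta<\omega_1$, let $C_{\xi\eta}$ be the
set of those $w\in X$ for which there are $s\in A_\xi$ and $t\in A_\eta$ with
$$
s\le t,\qquad g_{\alpha_\xi}(w)=z_s,\qquad g_{\alpha_\eta}(w)=z_t.
$$
By $(iii)$, this set is the preimage of a closed subset of $E\times E$, so it
is closed.

Given $\zeta\in\omega_1$, apply $(\dagger)$ to $q_t$ for some $t\in A_\zeta$,
with $\gamma$ above all $\alpha_\xi$, $\xi\le\zeta$. By $(i)$ and $(ii)$, the
resulting point lies in $C_{\xi\eta}$ for all $\xi\le\eta\le\zeta$. As $X$ is
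Lindel\"of, some $w$ lies in every $C_{\xi\eta}$. For each $\xi$ there is a
unique $t\in A_\xi$ with $g_{\alpha_\xi}(w)=z_t$, and these nodes form an
uncountable chain in $A$. This contradiction proves the claim.

By the claim, there are $q\le q_0$, $k\in\omega$ and an uncountable
$B\subseteq\omega_1$ such that $q\Vdash\dot y(\alpha)\in K_k$ for all
$\alpha\in B$. Discarding countably many elements of $B$, we may assume that
$(\beta,\alpha)\notin\dom(q)$ for $\alpha\in B$. For $\alpha\in B$ and
$n\le k$, define the closed set
$$
F_\alpha^n=\{w\in X:g_\alpha(w)\in K_k\text{ and }g_\alpha(w)(n)=0\}.
$$
The definition of $K_k$ gives $\bigcap_{n\le k}F_\alpha^n=\emptyset$.

Let $a\subseteq B$ be countable and let $f:a\to k+1$. Then $f\in\mathbf M$, and
$$
q\cup\{\langle(\beta,\alpha),f(\alpha)\rangle:\alpha\in a\}
$$
is a condition. For all $\alpha\in a$, it forces that $\dot y(\alpha)\in K_k$
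and $\dot y(\alpha)(f(\alpha))=0$. By $(\dagger)$, we get
$\bigcap_{\alpha\in a}F_\alpha^{f(\alpha)}\ne\emptyset$.

Since $X$ is Lindel\"of, the finite families $\{F_\alpha^n:n\le k\}$, for
$\alpha\in B$, therefore form an obstruction. Lemma \ref{finite} gives a full
$\omega_1$-dyadic system, and Lemma \ref{basic}$(d)$ completes the proof.
\end{proof}

Propositions \ref{treeprop} and \ref{dyadicprop} prove Theorem
\ref{independence}$(b)$. Since Lindel\"of $T_3$ spaces are normal, Lemma
\ref{basic}$(d)$ also yields:

\begin{corol}
It is consistent with $\mathrm{ZFC}$ that the Lindel\"of $T_3$ spaces
satisfying $\Sel{\omega_1}$ are exactly those that cannot be mapped
continuously onto $[0,1]^{\omega_1}$.
\end{corol}

Our $\mathrm{ZFC}$ counterexample is not Hausdorff, and our regular
counterexample lives in a model where $\mathrm{CH}$ fails. We have not settled
the following.

\begin{prob}
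Is there, in $\mathrm{ZFC}$, a Lindel\"of $T_2$ space for which $(\mathrm D)$
or $(\mathrm T)$ fails? Is a Lindel\"of $T_3$ counterexample consistent with
$\mathrm{CH}$?
\end{prob}

\end{document}
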